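# The number of components of a random permutation graph at every edge density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C$ be the number of components of the inversion graph of a uniformly random permutation of $[n]$ with $m$ inversions. Acan and Pittel proved a Poisson approximation for $C-1$ in a narrow window around $m=(6/\pi^2)n\log n$, with error $(\log n)^{-1+\varepsilon}$. We prove it for every $m$ with error $O(n/m)$, and find the exact asymptotics of the error for $n\ll m\ll n^2$. An explicit corrected law reduces the error in their window to $n^{-1+o(1)}$. We also determine the limit law of $C$ in all other regimes, with a local limit theorem throughout the Gaussian regime. Finally, we find the asymptotic probability of connectedness for every $m\ge n-1$.

## 1. Introduction

The inversion graph of a permutation $\sigma\in S_n$ has the inversions of $\sigma$ as its edges. Call $k\in[n-1]$ a *cut* if $\sigma([k])=[k]$. The cuts divide $\sigma$ into indecomposable blocks, and these are the components of the graph [AP, §1.1]. Write $D(\sigma)$ for the number of cuts and $C(\sigma)=D(\sigma)+1$ for the number of components.

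Let $s(n,m)$ count the permutations of $[n]$ with $m$ inversions, and let $s^*(n,m)$ count the indecomposable ones. Unless stated otherwise, $\sigma$ is uniform among these $s(n,m)$ permutations, and $1\le m\le\binom n2$. Put
$$(z)_j=\prod_{i=1}^j(1-z^i),\qquad h(z)=(z)_\infty,\qquad R(z)=\sum_{j\ge1}\big((z)_j-h(z)\big),$$
$$\alpha=\frac mn,\qquad q=\frac{m}{m+n},\qquad \lambda=nh(q).$$
We write $\pi_\lambda(k)=e^{-\lambda}\lambda^k/k!$ for the probabilities of the Poisson law $\mathrm{Po}(\lambda)$.

### Previous results

The main theorem of Acan and Pittel [AP, Theorem 3.1] says that if $|\log\lambda|=o(\log\log\log n)$, then for every $\varepsilon>0$ and all large $n$,
$$d_{TV}(C-1,\mathrm{Po}(\lambda))\le(\log n)^{-1+\varepsilon}.$$
The hypothesis confines $m$ to a window of width $o(n\log\log\log n)$ at the connectivity threshold $m\sim(6/\pi^2)n\log n$. To my knowledge this is still the best result on the law of $C$.

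There are several related results.

* Bevan and Threlfall [BT] found thresholds for patterns in this model. In particular, $321$ appears when $m$ has order $n^{2/3}$.
* Acan and Hitczenko [AH] studied the tree case, in which $s^*(n,n-1)=2^{n-2}$.
* Asymptotics for $s(n,m)$ with $m$ linear in $n$ are given in [LP].
* The components of Mallows permutations, whose number of inversions is not fixed, have a renewal structure. See Pitman and Tang [PT], who build on work of Gnedin–Olshanski, Basu–Bhatnagar and Gladkich–Peled.

### New results

Throughout, $K$ and $c$ denote positive constants that may change from line to line.

**Theorem 1.** There are absolute constants $K,\alpha_0$ such that the following hold.

(a) For all $n$ and $m$, $\;d_{TV}(C-1,\mathrm{Po}(\lambda))\le Kn/m$.

(b) If $m/n\to\infty$ and $m=o(n^2)$, then
$$d_{TV}(C-1,\mathrm{Po}(\lambda))\sim\Gamma(\lambda)\frac nm,\qquad \Gamma(\lambda)=\frac{\mathbb E\,|(Z-\lambda)^2+Z-2\lambda|}{2\lambda},$$
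where $Z$ has law $\mathrm{Po}(\lambda)$.

(c) Let $Q$ be the law with probability generating function
$$\mathcal P(u)=\frac1{(1-wR(q))^2}\exp\Big(\frac{\lambda w}{1-wR(q)}\Big),\qquad w=u-1.$$
If $\alpha_0\le\alpha\le n^{1/4}$, then $d_{TV}(C-1,Q)\le K\alpha^2(1+\lambda)/n$.

The function $\Gamma$ is continuous and positive, with limit $2$ at $0$ and limit $\sqrt{2/(\pi e)}$ at $\infty$. Thus (a) is sharp throughout $n\ll m\ll n^2$.

The law $Q$ is that of a sum of $2+\mathrm{Po}(\lambda/R(q))$ independent geometric variables on $\{0,1,\dots\}$, each with mean $R(q)$. In the window of [AP], the bound in (c) is $n^{-1}(\log n)^{2+o(1)}$.

**Theorem 2.** Let $n\to\infty$, and put
$$v(q)=h(q)\big(1-h(q)+2R(q)\big)-q(1-q)^2h'(q)^2 .$$

(a) If $m^3/n^2\to\gamma_*<\infty$, then $C-(n-m)$ converges in law to $\mathrm{Po}(\gamma_*)$.

(b) If $m^3/n^2\to\infty$ and $\lambda\to\infty$, then $nv(q)\to\infty$ and
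$$\sup_k\left|\sqrt{2\pi nv(q)}\;\mathbb P(C=k)-\exp\Big(-\frac{(k-\lambda)^2}{2nv(q)}\Big)\right|\to0 .$$

If $\lambda$ stays bounded, then $\alpha\to\infty$ and Theorem 1(a) gives a Poisson approximation. So, up to passing to subsequences, Theorems 1 and 2 give the limit law of $C$ for every sequence $m(n)$.

The third result is an analogue of the Bender–Canfield–McKay formula [BCM] for connected labelled graphs. For $0<r<1$ let
$$U(x,r)=h(r)\sum_{k\ge0}\frac{r^k}{(r)_k(1-xr^k)} .$$
On $1<x<1/r$ we have $U_x>0$, and $U$ increases from $-\infty$ to $+\infty$. Let $\zeta(r)$ be its zero in this interval, and put
$$a(r)=\frac1{\zeta(r)\,U_x(\zeta(r),r)},\qquad\beta(r)=\frac1{(1-r)\zeta(r)},\qquad\mu(r)=\frac{r\beta'(r)}{\beta(r)} .$$

**Theorem 3.** The function $\mu$ maps $(0,1)$ onto $(1,\infty)$, and $\mu'>0$. As $n\to\infty$, the following hold.

(a) If $m-n\to\infty$, $m\le n^{5/4}$ and $\mu(r)=m/n$, then
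$$s^*(n,m)\sim\frac{a(r)\,\beta(r)^n\,r^{-m}}{\sqrt{2\pi n\,r\mu'(r)}} .$$

(b) For fixed $k\ge0$, $\;s^*(n,n-1+k)\sim2^{n-2}(3n/4)^k/k!$.

(c) If $m\le n^{5/4}$, then $s(n,m)\sim h(q)\binom{m+n-1}m$.

(d) If $\lambda=o(\sqrt n/\log n)$, then $\mathbb P(C=1)\sim\exp\big(-\lambda/(1+R(q))\big)$. In this range, $\mathbb P(C=1)\sim e^{-\lambda}$ if and only if $\lambda=o(\log n)$.

Part (d) covers all $m\ge(3/\pi^2+\varepsilon)n\log n$. Hence Theorem 3 determines $\mathbb P(C=1)=s^*(n,m)/s(n,m)$ up to a factor $1+o(1)$ for every $m\ge n-1$, including where it is exponentially small.

**Method.** We use the classical generating function for the block decomposition, which is the renewal identity of [PT]. Extracting coefficients from a moving pole is a standard method [BR, FS], and the comparison with independent geometric variables appears in [AP]. The main work is to obtain estimates that stay uniform as $m/n$ approaches the ends of its range. To control the Fourier integrals, we find entries of the inversion sequence that can be varied without changing any cut.

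## 2. Generating functions

### Inversion sequences

The map $\sigma\mapsto(x_i)$, where $x_i=\#\{j<i:\sigma(j)>\sigma(i)\}$, is a bijection from $S_n$ to the integer sequences with $0\le x_i\le i-1$. We have $\operatorname{inv}\sigma=\sum x_i$. Moreover, $k$ is a cut exactly when $x_i\le i-k-1$ for all $i>k$ [AP, §1.1].

For any sequence of nonnegative integers, say that entry $i$ *covers* the integers in $[i-x_i,i-1]$. The sequence is an inversion sequence exactly when $0$ is uncovered. In that case the cuts are the uncovered points of $[n-1]$.

Under $\mathbb P_r$, let $X_1,\dots,X_n$ be independent with $\mathbb P_r(X_i=j)=(1-r)r^j$ for $j\ge0$. Let $S=\sum X_i$, and let $\mathcal V$ be the event that $0$ is uncovered. With
$$W_n(z,u)=\sum_{\sigma\in S_n}z^{\operatorname{inv}\sigma}u^{D(\sigma)},$$
we have
$$(1-r)^nW_n(re^{i\theta},u)=\mathbb E_r\big[1_{\mathcal V}\,u^De^{i\theta S}\big].\tag{1}$$

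We also use
$$\kappa(\theta)=\mathbb E_q\,e^{i\theta(S-m)}=\Big(\frac{1-q}{1-qe^{i\theta}}\Big)^ne^{-im\theta},\qquad p_0=\mathbb P_q(S=m)=\binom{m+n-1}mq^m(1-q)^n .$$
Direct calculation and Stirling's formula give
$$|\kappa(\theta)|=\Big(1+\frac{4q\sin^2(\theta/2)}{(1-q)^2}\Big)^{-n/2},\qquad p_0\asymp\big(n\alpha(1+\alpha)\big)^{-1/2}.\tag{2}$$

### The pole

The bijection gives $(1-z)^nW_n(z,1)=(z)_n$. Write
$$V=\sum_{n\ge1}(z)_nx^n=\frac{h(z)x}{1-x}+R(x,z).$$
Since $(z)_i-(z)_{i+1}=z^{i+1}(z)_i$,
$$R(x,z)=\sum_{j\ge1}\big((z)_j-h(z)\big)x^j=\sum_{i\ge1}z^{i+1}(z)_i\,(x+\dots+x^i).\tag{3}$$
This is holomorphic for $|z|<1$ and $|xz|<1$, and $R(1,z)=R(z)$.

Expanding $(1+w)^D$ as a sum over sets of cuts gives
$$\sum_{n\ge1}(1-z)^nW_n(z,1+w)x^n=\frac V{1-wV}=\frac N\Delta,\tag{4}$$
where
$$N=h(z)x+(1-x)R(x,z),\qquad\Delta=1-x-wN=(1-x)(1-wR(x,z))-wh(z)x .$$

Let $x_0<1/|z|$. Suppose that on $|x|\le x_0$ the factor $1-wR(x,z)$ does not vanish, and that $\Delta$ has exactly one zero $\rho$ there, which is simple and interior. The residue theorem gives
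$$(1-z)^nW_n(z,1+w)=h(z)A(z,w)e^{nb(z,w)}+O\Big(x_0^{-n}\max_{|x|=x_0}|N/\Delta|\Big),\tag{5}$$
where
$$e^{b}=\frac1\rho=1+\frac{wh(z)}{1-wR(\rho,z)},\qquad A=\frac{-1}{(1-wR(\rho,z))\,\Delta_x(\rho)} .\tag{6}$$
Here we used $N(\rho)=h(z)\rho/(1-wR(\rho,z))$. In each application $\rho$ is close to $1$, we take $b=-\log\rho$ with the principal logarithm, and $A$ and $b$ are holomorphic.

Finally, as $r\uparrow1$,
$$\log\frac1{h(r)}=\sum_{k\ge1}\frac{r^k}{k(1-r^k)}\sim\frac{\pi^2}{6(1-r)}.\tag{7}$$
In particular, $h(r)$ is smaller than every fixed power of $1-r$.

## 3. Uniform estimates near $z=1$

**Lemma 4.** Let $r=1-\delta$ with $\delta>0$ sufficiently small, and write $h=h(r)$. The following hold uniformly for $|z-r|\le3\delta^2$ and $|w|\le3$.

(i) $h'(z)/h(z)=O(\delta^{-2})$, $\;\log(h(z)/h)=O(1)$, and $R(z)=\delta+O(\delta^2)$.

(ii) Formula (5) holds with error $O(e^{-cn\delta})$, and
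$$A(z,w)=(1-wR(z))^{-2}+O(h),\qquad b(z,w)=\frac{wh(z)}{1-wR(z)}+O(|w|^2h^2).$$

(iii) For real $\theta$ with $\delta^2\le|\theta|\le\pi$, and $|u|\le2$,
$$\delta^n|W_n(re^{i\theta},u)|=O(e^{-cn\delta^2}).$$

*Proof.* (i) Put $t=|z|\le1-\delta/2$. For every $j\le\infty$,
$$\Big|\frac d{dz}\log(z)_j\Big|\le\sum_{i\ge1}\frac{it^{i-1}}{1-t^i}=\sum_{k\ge1}\frac{t^{k-1}}{(1-t^k)^2}\le\frac1{(1-t)^2}\sum_{k\ge1}\frac1{k^2}.$$
The last step uses $1+t+\dots+t^{k-1}\ge kt^{(k-1)/2}$. This proves the first two claims. It also shows that $|(z)_j|\asymp(r)_j$, uniformly in $j$.

Let $|x|\le1+\delta/4$. The $i$th term of the last series in (3) is $O\big(i(r)_i(1-\delta/4)^i\big)$. Use $(r)_i\le i!\,\delta^i$ for $i=2,3$, and $(r)_i\le24\delta^4$ for $i\ge4$. The terms with $i\ge2$ then sum to $O(\delta^2)$, so
$$R(x,z)=xz^2(1-z)+O(\delta^2)=x\delta+O(\delta^2).$$
Taking $x=1$ finishes (i).

(ii) Put $x_0=1+\delta/8$. On $|x|\le x_0$ we have $R(x,z)=O(\delta)$, and $R_x=O(1)$ by Cauchy's estimate. On $|x|=x_0$,
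$$|(1-x)(1-wR(x,z))|\ge\delta/16,\qquad wh(z)x=O(h),\qquad N=O(\delta).$$
By Rouché's theorem, $\Delta$ has exactly one zero $\rho$ inside the circle. Also $N/\Delta=O(1)$ on the circle, which gives the error bound.

By (6), $\rho=1+O(|w|h)$. Hence $R(\rho,z)=R(z)+O(|w|h)$ and $-\Delta_x(\rho)=1-wR(z)+O(h)$. Substituting in (6) proves (ii).

(iii) Let $L=\lceil1/\delta\rceil$. Call the pair $(X_{2j-1},X_{2j})$ *free* if $X_{2j-1}<L\le X_{2j}$. Under $\mathbb P_r$, the pairs are free independently, each with probability $(1-r^L)r^L\ge c$.

In a free pair, the second entry covers everything that the first covers. Let $\mathcal F$ record which pairs are free, together with all entries except the first entries of free pairs. Then $1_{\mathcal V}u^D$ is $\mathcal F$-measurable.

Given $\mathcal F$, the hidden entries are independent geometric variables conditioned to lie in $\{0,\dots,L-1\}$. This law gives mass at least $c/L$ to each of the $L$ values. Its characteristic function $\chi$ therefore satisfies
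$$|\chi(\theta)|\le1-c+c\left|\frac{\sin(L\theta/2)}{L\sin(\theta/2)}\right|\le1-c'\min(1,L^2\theta^2)\le1-c'\delta^2 .$$
It follows that
$$\mathbb E_r\big|\mathbb E_r[e^{i\theta S}\mid\mathcal F]\big|^2\le(1-c\delta^2)^{\lfloor n/2\rfloor}.$$
By (1) and (ii) with $w=3$, we have $\mathbb E_r[1_{\mathcal V}4^D]=O(e^{Knh})$. Condition on $\mathcal F$ in (1) and apply Cauchy–Schwarz. This gives the bound $O(e^{Knh-cn\delta^2})$, and $h=o(\delta^2)$. ∎

We now fix the number of inversions.

**Proposition 5.** Let $\alpha_0$ be sufficiently large, let $\alpha_0\le\alpha\le n^{1/4}$, and put $\epsilon=\alpha^2(1+\lambda)/n$. Then $\epsilon=O(\alpha^{-2})$. Uniformly for $|u|\le2$, with $w=u-1$ and $J=\lambda|w|^2$,
$$\mathbb Eu^D=\mathcal P(u)\Big(1+O\big(\epsilon(1+J)e^{K\epsilon J}\big)\Big).\tag{8}$$
Moreover, $s(n,m)=h(q)\binom{m+n-1}m(1+O(\epsilon))$.

*Proof.* Apply Lemma 4 with $r=q$, so that $\delta=1/(1+\alpha)$. By (7), $\epsilon=\alpha^2/n+\alpha^2h=O(\alpha^{-2})$. The hypotheses also give
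$$\log n+\delta^{-1}+nh=O(n\delta^3).\tag{9}$$

Put $T(u)=\delta^nq^m[z^m]W_n(z,u)$, so that $\mathbb Eu^D=T(u)/T(1)$. Let $F(\theta)=h(z)A(z,w)e^{nb(z,w)}$ with $z=qe^{i\theta}$. Cauchy's formula and Lemma 4 give
$$T(u)=\frac1{2\pi}\int_{|\theta|\le\delta^2}F(\theta)\kappa(\theta)\,d\theta+O(e^{-cn\delta^2}).\tag{10}$$

Let $M=1+\lambda|w|$. By Lemma 4, $g(\theta)=\log(F(\theta)/F(0))$ is holomorphic and $O(M)$ on the complex disc $|\theta|\le2\delta^2$. Thus $g'=O(M\delta^{-2})$ and $g''=O(M\delta^{-4})$ for $|\theta|\le\delta^2$. Since $\theta=i(e^{-i\theta}-1)+O(\theta^2)$, in that range
$$\frac{F(\theta)}{F(0)}=1+ig'(0)(e^{-i\theta}-1)+O\big(M^2\delta^{-4}\theta^2e^{KM|\theta|/\delta^2}\big).\tag{11}$$

Set $\eta=M^2/(n\delta^2)$. We integrate the three terms of (11) against $\kappa(\theta)\,d\theta/2\pi$.

* Over $[-\pi,\pi]$, the first term gives $p_0$.
* We have $\mathbb P_q(S=m+1)=p_0\,m/(m+1)$. So over $[-\pi,\pi]$, the second term gives $-ig'(0)p_0/(m+1)=O(p_0\eta)$.
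* By (2), $|\kappa(\theta)|\le e^{-cn\theta^2/\delta^2}$ for $|\theta|\le\delta^2$, and $p_0\asymp\delta/\sqrt n$. A Gaussian integral bounds the contribution of the third term by $O(p_0\eta e^{K\eta})$.

Two additive errors remain: the one in (10), and the one from extending the first two integrals to $[-\pi,\pi]$. For $\delta^2\le|\theta|\le\pi$ we have $|\kappa|\le e^{-cn\delta^2}$. By (7) and (9), $p_0|F(0)|\ge e^{-Kn\delta^3}$. So for large $\alpha_0$ both errors are $O(p_0|F(0)|/n)$. Since $\eta\ge1/n$,
$$T(u)=p_0F(0)\big(1+O(\eta e^{K\eta})\big).$$

Now $\eta=O(\epsilon(1+J))$. Lemma 4(ii) gives $F(0)=h\,\mathcal P(u)e^{O(h(1+J))}$, and $h\le\epsilon$. The case $u=1$ gives the formula for $s(n,m)$. Dividing by $T(1)$ gives (8). ∎

## 4. Proof of Theorem 1

**Lemma 6.** Let $G(u)=\sum g_ku^k$ be holomorphic on $|u|\le2$. Suppose that $|G(u)|\le\eta\exp(\lambda\operatorname{Re}w+\lambda|w|^2/4)$ there, where $w=u-1$. Then
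$$\sum_k|g_k|=O(\eta),\qquad\sup_k|g_k|=O\big(\eta/\sqrt{1+\lambda}\big).$$

*Proof.* Let $\ell=2\sqrt{1+\lambda}$ and $u=e^{t+i\phi}$, with $t=\pm1/\ell$ and $|\phi|\le\pi$. Since $2\operatorname{Re}w=|u|^2-1-|w|^2$, the exponent in the hypothesis is at most $\lambda t+O(1)-c\lambda\phi^2$. Apply Cauchy's formula, choosing $t$ to have the sign of $k-\lambda$. This gives $|g_k|\le K\eta\,\ell^{-1}e^{-|k-\lambda|/\ell}$, and both bounds follow. ∎

Part (a) is trivial for bounded $\alpha$. So we may assume that $\alpha$, and hence $n$, is large.

### The range $\alpha\le n^{1/4}$

By Lemma 4(i), $R(q)=\alpha^{-1}+O(\alpha^{-2})$. Thus, for $|u|\le2$,
$$\mathcal P(u)=\exp\Big(\lambda w+\frac{2w+\lambda w^2}\alpha+O\Big(\frac{1+J}{\alpha^2}\Big)\Big).$$
With (8), this gives $|\mathbb Eu^D-\mathcal P(u)|\le K\epsilon\, e^{\lambda\operatorname{Re}w+J/4}$. Lemma 6 proves (c).

The same two estimates give
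$$\mathbb Eu^D=e^{\lambda w}\Big(1+\frac{2w+\lambda w^2}\alpha+O(\alpha^{-2}e^{J/4})\Big).\tag{12}$$
Also
$$[u^k]\,(2w+\lambda w^2)e^{\lambda w}=\pi_\lambda(k)\,\frac{(k-\lambda)^2+k-2\lambda}\lambda .$$
Applying Lemma 6 to the error term of (12), we obtain
$$d_{TV}(D,\mathrm{Po}(\lambda))=\Gamma(\lambda)/\alpha+O(\alpha^{-2}).$$

As $\lambda\to0$, the values $Z=0$ and $Z=1$ each contribute $1+o(1)$ to $\Gamma$, and the other values contribute $o(1)$. As $\lambda\to\infty$, the central limit theorem and uniform integrability give $\Gamma\to\frac12\mathbb E|\mathcal N^2-1|=\sqrt{2/(\pi e)}$, with $\mathcal N$ standard normal. So $\Gamma$ is bounded above and away from zero. This proves (a) and (b) in the present range.

For later use, (12) and Lemma 6 also give
$$\sup_k|\mathbb P(D=k)-\pi_\lambda(k)|=O\big(\alpha^{-1}(1+\lambda)^{-1/2}\big).\tag{13}$$

### The range $\alpha>n^{1/4}$

Here $\lambda\le\alpha^4h(q)=O(\alpha^{-2})$, so
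$$d_{TV}(D,\mathrm{Po}(\lambda))=\mathbb P(D\ge1)+O(\alpha^{-2}).$$
In this subsection, $(X_i)$ is the inversion sequence of $\sigma$.

Let $I$ be a set of at most six indices greater than $n/2$, and let $0\le a_l\le5$ for $l\in I$. We claim that
$$\mathbb P(X_l=a_l\text{ for all }l\in I)=O(\alpha^{-|I|}).\tag{14}$$
Fix $l\in I$, and take a sequence that satisfies all the constraints. Choose $i\notin I$ and $1\le d\le\min(x_i,\lfloor n/3\rfloor)$, and move $d$ units from entry $i$ to entry $l$. There are at least $(m-30)/4$ choices. The result is an inversion sequence with sum $m$ that satisfies the constraints on $I\setminus\{l\}$. Each result arises at most $n$ times. So adding the constraint at $l$ multiplies the probability by at most $4n/(m-30)$. This proves (14).

For $j\le n/2$, a cut at $n-j$ forces $X_{n-j+i}\le i-1$ for $1\le i\le\min(j,6)$. By (14), it has probability $O(\alpha^{-\min(j,6)})$. By reverse-complement symmetry, a cut at $j$ has the same probability. Hence the probability of any cut in $[2,n-2]$ is $O(\alpha^{-2}+n\alpha^{-6})=O(\alpha^{-2})$.

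The probability of cuts at both $1$ and $n-1$ is
$$s(n-2,m)/s(n,m)=\mathbb P(X_{n-1}=X_n=0)=O(\alpha^{-2}).$$
Therefore
$$\mathbb P(D\ge1)=2p+O(\alpha^{-2}),\qquad p:=\mathbb P(X_n=0)=O(1/\alpha).$$
This proves (a).

For (b), it remains to show that $p\sim1/\alpha$ when $m=o(n^2)$. From a sequence with $x_n=0$, there are exactly $m$ ways to move a positive number of units from one entry to entry $n$. Counting these moves by their results gives
$$mp=\mathbb E\big[1_{\{X_n\ge1\}}\,\#\{i<n:X_i+X_n\le i-1\}\big].$$
If $k$ indices $i>X_n$ satisfy $X_i\ge i-X_n$, then $m\ge k(k+1)/2$. Also $np=O(n/\alpha)=o(n)$. Hence
$$n\ge mp\ge n-1-np-\mathbb EX_n-\sqrt{2m}=n-\mathbb EX_n-o(n).\tag{15}$$

The sequence $s(n-1,\cdot)$ is symmetric and log-concave, because it is a convolution of indicator functions of intervals. Since $m=o(n^2)$, the probabilities $\mathbb P(X_n=d)=s(n-1,m-d)/s(n,m)$, for $0\le d<n$, are therefore nonincreasing and log-concave.

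Monotonicity gives $\mathbb EX_n\le n/2$, so (15) yields $1/p=O(\alpha)$. Log-concavity makes the hazard rate of $X_n$ nondecreasing, so $\mathbb EX_n\le1/p=O(\alpha)=o(n)$. Now (15) gives $mp\sim n$. ∎

## 5. Proof of Theorem 2

By passing to subsequences, we may assume that $q\to q_*\in[0,1]$. Note that $\nu(\sigma)=\operatorname{inv}\sigma-|\sigma|+C(\sigma)$, where $|\sigma|$ is the length, is the cyclomatic number of the inversion graph. It is nonnegative and additive over blocks. (See [TV] for other interpretations of $\nu$.)

### Case $q_*=1$

Only part (b) arises. Since $\lambda\to\infty$, (7) gives $\alpha=O(\log n)$. Lemma 4(i) gives $v(q)\sim h(q)$. The result follows from (13) and the local limit theorem for the Poisson law.

### Case $q_*=0$

Summing over indecomposable permutations $\tau$, put
$$f(y,z,u)=\sum_\tau y^{|\tau|}z^{\operatorname{inv}\tau}u^{\nu(\tau)}.$$
The corresponding series for all permutations is $1/(1-f)$.

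An indecomposable permutation with $j$ inversions has length at most $j+1$. Counting inversion sequences, there are at most $\sum_{\ell\le j+1}\binom{j+\ell-1}j\le4^j$ of them. So for $|y|,|u|\le3$ and small $|z|$, the series $f$ is holomorphic and equals $y+O(z)$. The only $\tau$ with $\nu(\tau)>0$ and at most three inversions is $321$. Hence
$$f(y,z,u)-f(y,z,1)=(u-1)z^3\big(y^3+O(z)\big).$$

By Rouché's theorem, $1-f$ has a single zero $y_0(z,u)=1+O(z)$ in $|y|\le2$. We have $y_0(z,1)=1-z$, because $V$ has a pole at $x=1$. Subtract the equations $f=1$ for $y_0(z,u)$ and $y_0(z,1)$, and use $f_y=1+O(z)$. This gives
$$y_0(z,u)=(1-z)\exp\big(-(u-1)z^3g(z,u)\big),$$
where $g$ is holomorphic and $g=1+O(z)$. For $|u|\le2$, Cauchy's estimates give $g_z=O(1)$ and $g_u=O(z)$. The residue theorem on $|y|=2$ gives
$$\sum_{\sigma\in S_n}z^{\operatorname{inv}\sigma}u^{\nu(\sigma)}=(1+O(z))(1-z)^{-n}e^{n(u-1)z^3g(z,u)}+O(2^{-n}).\tag{16}$$

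Put $\gamma=nq^3g(q,1)$, so that $\gamma\sim m^3/n^2$. We first identify $\gamma$ exactly. Hold $q$ fixed, give $\sigma\in S_\ell$ probability proportional to $q^{\operatorname{inv}\sigma}$, and let $\ell\to\infty$. Taking the logarithmic derivative of (16) at $u=1$, which is justified by uniformity in complex $u$, shows that $\mathbb E\nu/\ell\to q^3g(q,1)$.

Under this measure the entries of the inversion sequence are truncated geometric variables, so $\mathbb E\operatorname{inv}\sigma/\ell\to q/(1-q)=\alpha$. A point $j$ is a cut with probability $(q)_j(q)_{\ell-j}/(q)_\ell$, so $\mathbb EC/\ell\to h(q)$. It follows that
$$\gamma=m-n+\lambda .$$
In the model with $m$ inversions we therefore have $\nu-\gamma=C-\lambda$.

Now put $z=qe^{i\theta}$ and $u=e^{i\phi}$ in (16), with $|\theta|,|\phi|\le\pi$. Since $\gamma\asymp q^2m$,
$$n(u-1)z^3g(z,u)-\gamma(u-1)=O(\gamma|\theta\phi|+q\gamma\phi^2)=O\big(q(m\theta^2+\gamma\phi^2)\big).$$
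By (2), $|\kappa(\theta)e^{\gamma(u-1)}|\le e^{-c(m\theta^2+\gamma\phi^2)}$. So (16), multiplied by $(1-q)^ne^{-im\theta}$, equals
$$\kappa(\theta)e^{\gamma(u-1)}+O\big(q\,e^{-c(m\theta^2+\gamma\phi^2)}\big)+O(2^{-n}).$$
Here $p_0\asymp m^{-1/2}$. Fourier inversion in both variables, and then in $\theta$ alone with $\phi=0$, gives
$$(1-q)^nq^m\,\#\{\sigma\in S_n:\operatorname{inv}\sigma=m,\ \nu=k\}=p_0\Big(\pi_\gamma(k)+O\big(q/\sqrt{1+\gamma}\big)\Big),$$
$$(1-q)^nq^ms(n,m)=p_0(1+O(q)).\tag{17}$$
Dividing, we obtain
$$\sup_k|\mathbb P(\nu=k)-\pi_\gamma(k)|=O\big(q/\sqrt{1+\gamma}\big).$$
This proves (a).

From $h(q)=1-q-q^2+O(q^5)$ and $R(q)=q^2+q^3+O(q^4)$ we get
$$v(q)=(q+2q^2-2q^3)-(q+2q^2-3q^3)+O(q^4)=q^3+O(q^4).$$
So $nv(q)\sim\gamma$, and (b) follows from the Poisson local limit theorem.

### Case $0<q_*<1$

Constants may now depend on $q_*$. At $w=0$ we have $\Delta=1-x$. Fix $x_0\in(1,1/q_*)$. By Rouché's theorem, (5) holds for $(z,w)$ near $(q_*,0)$, with error $O(e^{-cn})$. By (6), $A(z,0)=1$ and
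$$b(z,w)=wh(z)+w^2\big(h(z)R(z)-h(z)^2/2\big)+O(w^3).$$
Define
$$\Lambda(t,s)=\log\frac{1-q}{1-qe^t}+b(qe^t,e^s-1).$$
At the origin, $\Lambda$ has gradient $(\alpha,h)$ and Hessian
$$\Sigma=\begin{pmatrix}q/(1-q)^2&qh'\\ qh'&h(1-h+2R)\end{pmatrix},$$
where $h,h',R$ are evaluated at $q$. Thus $v(q)=\det\Sigma/\Sigma_{11}$.

Put $\Phi(\theta,\phi)=(1-q)^nW_n(qe^{i\theta},e^{i\phi})$. Near the origin, (5) reads
$$\Phi(\theta,\phi)=\big(h+O(|\theta|+|\phi|)\big)e^{n\Lambda(i\theta,i\phi)}+O(e^{-cn}).\tag{18}$$
We must show that $\Sigma$ is positive definite, and that $\Phi$ is exponentially small away from the origin.

Write $f(y,z)=f(y,z,1)$. By (4) with $w=-1$,
$$f((1-z)x,z)=\frac N{1-x+N}.$$
For $z=q_*$ the denominator is positive on $[0,1]$. By continuity, it is positive on $[0,1+c]$ for all real $z$ near $q_*$. Apply Pringsheim's theorem with $z$ slightly larger than $q_*$. It shows that $f$ converges on a polydisc with radii larger than $1-q_*$ and $q_*$. Setting $x=1$ gives $f(1-q,q)=1$.

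*Positive definiteness.* Give each indecomposable $\tau$ probability $(1-q)^{|\tau|}q^{\operatorname{inv}\tau}$. The equation $\Delta(\rho)=0$ becomes
$$\mathbb E\exp\big(s+t\operatorname{inv}\tau-\Lambda(t,s)|\tau|\big)=1.$$
Comparing second-order terms gives
$$(t,s)\Sigma(t,s)^{\mathsf T}\;\mathbb E|\tau|=\mathbb E\big(s+t\operatorname{inv}\tau-(t\alpha+sh)|\tau|\big)^2 .$$
Suppose the right side vanishes. Then $\tau=231$ and $\tau=321$ force $t=0$, and $\tau=1$ forces $s=0$. So $\Sigma$ is positive definite, uniformly for $q$ near $q_*$.

*Decay away from the origin.* We have $\sum_nW_n(z,u)y^n=f/(1-uf)$. Suppose that $uf(y,z)=1$, with $|y|\le1-q_*$, $|z|=q_*$ and $|u|=1$. Equality then holds in the triangle inequality, so every term $uy^{|\tau|}z^{\operatorname{inv}\tau}$ is positive. The terms for $231$ and $321$ force $z=q_*$. Those for $1$ and $21$ then force $u=1$.

By compactness, when $(\theta,\phi)\in[-\pi,\pi]^2$ lies outside a fixed neighbourhood of the origin, $f/(1-uf)$ is holomorphic and bounded on $|y|\le(1+c)(1-q)$. For such $(\theta,\phi)$, Cauchy's estimate gives $\Phi=O(e^{-cn})$.

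Near the origin, the main term of (18) is $O(e^{-cn(\theta^2+\phi^2)})$. Rescale both variables by $n^{-1/2}$ and use Fourier inversion and dominated convergence. Uniformly in $k$,
$$(1-q)^nq^m\,\#\{\sigma\in S_n:\operatorname{inv}\sigma=m,\ D=k\}=\frac{h}{2\pi n\sqrt{\det\Sigma}}\Big(e^{-(k-\lambda)^2/(2nv(q))}+o(1)\Big).$$
The same argument with $\phi=0$ gives
$$(1-q)^nq^ms(n,m)\sim\frac h{\sqrt{2\pi n\Sigma_{11}}}\sim hp_0 .\tag{19}$$
Dividing proves (b), since replacing $D$ by $C=D+1$ does not affect the conclusion. ∎

## 6. Proof of Theorem 3

### Parts (c) and (d)

Part (c) follows from Proposition 5, (17) and (19), by passing to subsequences.

In (d), the hypothesis implies $\alpha\to\infty$. If $\lambda\le1$, both assertions follow from Theorem 1(a). If $\lambda>1$, then (7) gives $\alpha\asymp\log n$, so $\epsilon(1+\lambda)\to0$. Formula (8) at $u=0$ gives
$$\mathbb P(C=1)\sim\mathcal P(0)\sim\exp\big(-\lambda/(1+R(q))\big).$$
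The second assertion follows because $R(q)\asymp1/\log n$.

### A Fourier bound for indecomposable permutations

Let $I_n(z)=W_n(z,0)=\sum_ms^*(n,m)z^m$.

**Lemma 7.** For $r$ in a compact subset of $(0,1)$, all large $n$, and $|\theta|\le\pi$,
$$|I_n(re^{i\theta})|\le I_n(r)e^{-cn\theta^2}.$$

*Proof.* Work under $\mathbb P_r$. Put $Y_{n+1}=0$ and $Y_i=\max(X_i,Y_{i+1}-1)$. The point $i-1$ is uncovered exactly when $Y_i=0$. By (1), $I_n(re^{i\theta})/I_n(r)$ is the characteristic function of $S$ conditioned on
$$Y_1=0,\qquad Y_2,\dots,Y_n\ge1 .$$

Condition also on the values $Y_2,Y_5,Y_8,\dots$. Consider the triples $(X_i,X_{i+1},X_{i+2})$ with $i\equiv2\pmod3$ and $i+3\le n$. The conditioning imposes a separate constraint on each triple. So the triples are conditionally independent of one another and of the remaining entries.

If $Y_{i+3}=y$ and $Y_i=y'\ge1$, the constraint on the triple is
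$$Y_{i+1},Y_{i+2}\ge1,\qquad\max(X_i,\,X_{i+1}-1,\,X_{i+2}-2,\,y-3)=y',$$
where $Y_{i+1}$ and $Y_{i+2}$ are computed from $y$ and the triple.

Set $x=0$ if $y'=y-3$, and $x=y'$ otherwise. The constraint forces some entry of the triple to be at least $x$, so it has probability at most $3r^x$. Both $(x,0,2)$ and $(x,1,2)$ satisfy it. Each of these therefore has conditional probability at least $(1-r)^3r^3/3$.

Their sums differ by one. Hence the conditional characteristic function of the sum of the triple has modulus at most $e^{-c\theta^2}$. There are at least $n/3-2$ triples. Multiplying over them and averaging over the conditioning proves the lemma. ∎

### The pole at $u=0$

Euler's identity $\prod_{j\ge0}(1-tz^j)^{-1}=\sum_kt^k/(z)_k$ gives $(z)_n=h(z)\sum_kz^{k(n+1)}/(z)_k$. Thus $U=1+V$, and (4) becomes
$$\sum_{n\ge1}(1-z)^nI_n(z)x^n=1-\frac1{U(x,z)} .\tag{20}$$

For real $r\in(0,1)$,
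$$\operatorname{Im}\big(xU(x,r)\big)=(\operatorname{Im}x)\,h(r)\sum_{k\ge0}\frac{r^k}{(r)_k|1-xr^k|^2},$$
so all zeros of $U(\cdot,r)$ are real. Also $U>0$ for $x<1$. Therefore $\zeta(r)$ is the only pole of (20) in $|x|<1/r$, and it is simple.

Apply Rouché's theorem to $(1-x)U$ on a circle of radius between $\zeta(r)$ and $1/r$. It follows that $a$ and $\beta$ extend holomorphically to a neighbourhood of $r$, and that in this neighbourhood
$$I_n(z)=a(z)\beta(z)^n\big(1+O(e^{-cn})\big).\tag{21}$$
Taking $n$th roots in Lemma 7 gives $|\beta(re^{i\theta})|\le\beta(r)e^{-c\theta^2}$ for small $\theta$. Since
$$\log\frac{\beta(re^{i\theta})}{\beta(r)}=i\mu(r)\theta-\tfrac12r\mu'(r)\theta^2+O(|\theta|^3),\tag{22}$$
we conclude that $\mu'(r)>0$.

*Behaviour near $r=0$.* Put
$$H(\xi,z)=\frac{U(\xi/z,z)}z=h(z)\Big(\frac1{z-\xi}+\sum_{k\ge1}\frac{z^{k-1}}{(z)_k(1-\xi z^{k-1})}\Big).$$
Then (20) reads
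$$\sum_{n\ge1}(1-z)^nz^{1-n}I_n(z)\xi^n=z-\frac1{H(\xi,z)} .$$
The function $(z-\xi)H$ is holomorphic for $|\xi|,|z|<1$, and at $z=0$ it equals $(1-2\xi)/(1-\xi)$. So for small $|z|$ the series has a single pole $\xi(z)$ in $|\xi|\le3/4$, and it is uniformly bounded on $|\xi|=3/4$. At $z=0$ the series is $\xi(1-\xi)/(1-2\xi)$, whose $n$th coefficient is $2^{n-2}$ for $n\ge2$.

At $(\xi,z)=(1/2,0)$ we have $H_\xi=8$ and $H_z=-1$. Hence $\xi(z)=\frac12+\frac z8+O(z^2)$. For small $r>0$ we have $\zeta(r)=\xi(r)/r$. Therefore
$$\beta(z)=2z\,e^{\psi(z)},\qquad\psi(z)=\tfrac34z+O(z^2),\qquad z\,a(z)=\tfrac14+O(z),$$
with $\psi$ holomorphic near $0$. The residue theorem gives, uniformly for small $|z|$,
$$z^{1-n}I_n(z)=2^{n-2}e^{n\psi(z)}\big(1+O(z)+O(e^{-cn})\big).\tag{23}$$
It also follows that
$$\mu(r)-1\sim r\mu'(r)\sim3r/4\qquad(r\to0).\tag{24}$$

Put $z=t/n$ in (23). The left side, divided by $2^{n-2}$, converges to $e^{3t/4}$ locally uniformly in $t\in\mathbb C$. Comparing coefficients of $t^k$ proves (b).

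*Behaviour near $r=1$.* Put $\delta=1-r$. At $w=-1$ we have $\Delta=(1-x)U$, so the zero $\rho$ in Lemma 4 is the continuation of $\zeta$. Thus
$$a(z)=h(z)A(z,-1),\qquad\log\beta(z)=-\log(1-z)+b(z,-1).$$
On $|\theta|\le\delta^2$, Cauchy's estimate bounds the first three $\theta$-derivatives of $b(re^{i\theta},-1)$ by $O(h(r)\delta^{-6})=o(1)$. Hence $\mu(r)\sim\delta^{-1}$ and $r\mu'(r)\sim\delta^{-2}$. Moreover, for $|\theta|\le\delta^2$,
$$\log\frac{\beta(re^{i\theta})}{\beta(r)}=i\mu(r)\theta-\tfrac12r\mu'(r)\theta^2(1+O(\delta)),\qquad\frac{a(re^{i\theta})}{a(r)}=1+O(|\theta|/\delta^2).\tag{25}$$

We have now shown that $\mu$ increases from $1$ to $\infty$ on $(0,1)$.

### Part (a)

Let $\mu(r)=m/n$, and put
$$B=nr\mu'(r),\qquad\Psi(\theta)=\frac{I_n(re^{i\theta})e^{-im\theta}}{a(r)\beta(r)^n} .$$
By Cauchy's formula, (a) is equivalent to $\int_{-\pi}^\pi\Psi(\theta)\,d\theta\sim\sqrt{2\pi/B}$. By dominated convergence, it suffices to prove
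$$B\to\infty,\qquad\Psi(t/\sqrt B)\to e^{-t^2/2}\ \ (t\in\mathbb R),\qquad|\Psi(\theta)|\le Ke^{-cB\theta^2}+o(B^{-1/2}),\tag{26}$$
the last uniformly on $[-\pi,\pi]$. Pass to a subsequence along which $r\to r_*\in[0,1]$.

*If $0<r_*<1$,* then $B\asymp n$, and (26) follows from (21), (22) and Lemma 7.

*If $r_*=0$,* then (24) gives $B\sim3nr/4\sim m-n\to\infty$. Since $m-n=nr\psi'(r)$, formula (23) gives, uniformly on $[-\pi,\pi]$,
$$\Psi(\theta)=(1+o(1))\,e^{-i\theta}\exp\Big(\tfrac34nr(e^{i\theta}-1-i\theta)+O(nr^2\theta^2)\Big).$$
This implies (26).

*If $r_*=1$,* then $\delta\sim n/m\ge n^{-1/4}$. So (9) holds, $B\sim n/\delta^2$, and $B^{-1/2}=o(\delta^2)$. By Lemma 4(ii), (7) and (9),
$$\delta^na(r)\beta(r)^n\ge e^{-Kn\delta^3}.$$
Lemma 4(iii) therefore gives $\Psi(\theta)=O(e^{-cn\delta^2})=o(B^{-1/2})$ for $\delta^2\le|\theta|\le\pi$. For $|\theta|\le\delta^2$, Lemma 4(ii) and (25) give
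$$\Psi(\theta)=\big(1+O(|\theta|/\delta^2)\big)\exp\big(-\tfrac12B\theta^2(1+O(\delta))\big)+o(B^{-1/2}).$$
Again (26) follows. ∎
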